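\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{enumerate}

\title{Universality for the moduli scheme of multiplicity-free affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\kk}{\Bbbk}
\newcommand{\M}{\mathrm M}
\newcommand{\ms}{\mathrm M_\Gamma}
\newcommand{\Tad}{T_{\mathrm{ad}}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

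\begin{document}

\begin{abstract}
We ask which schemes occur as Alexeev and Brion's moduli scheme $\ms$ when the weight monoid $\Gamma$ is only assumed to be finitely generated. For $G=\SL(2)^n\times\Gm$ they are exactly the subschemes of affine $n$-space defined by monomials. For groups with factors $\SL(4)$ monomials no longer suffice: every system of rational linear equations occurs among the equations of some $\ms$.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a connected reductive group over an algebraically closed field $\kk$ of characteristic $0$. An irreducible affine $G$-variety $X$ is \textbf{multiplicity-free} if no simple $G$-module occurs twice in $\kk[X]$, and it is spherical if it is also normal. The highest weights of $\kk[X]$ form its \textbf{weight monoid}. To classify these varieties, one has to find the ring structures that are compatible with a given weight monoid.

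Alexeev and Brion \cite{AB} turned this into a moduli problem. For every finitely generated monoid $\Gamma$ of dominant weights they constructed an affine scheme $\ms$ of finite type, whose points are the equivariant multiplication laws on
\[V(\Gamma)=\bigoplus_{\lambda\in\Gamma}V(\lambda)\]
under which the highest weight vectors multiply as in $\kk[\Gamma]$. The adjoint torus $\Tad$ acts on $\ms$ with finitely many orbits, one for each multiplicity-free variety with weight monoid $\Gamma$. This grades the ring $\kk[\ms]$ by the root lattice. Brion's survey \cite{Brion} is an introduction to the subject.

Work on $\ms$ has concentrated on \textbf{normal} monoids, meaning $\Gamma=\Z\Gamma\cap\Q_{\ge0}\Gamma$, which are the weight monoids of spherical varieties. In the families treated in \cite{Jansou,BCF,PVS}, $\ms$ is an affine space. Luna found a monoid for which it consists of two lines. Bravi and Van Steirteghem \cite{BVS} for free monoids, and Avdeev and Cupit-Foutou \cite{ACF1} for all normal ones, computed the tangent space at the $\Tad$-fixed point and proved Brion's conjecture that the reduced irreducible components are affine spaces. The scheme structure is the subject of \cite[Remark~5.5]{BVS}, and \cite[\S7.6]{ACF2} contains examples in which $\ms$ is a non-reduced point.

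In this paper we allow all finitely generated monoids and ask which schemes arise. By a \textbf{monomial subscheme} of $\mathbb A^n$ we mean a nonempty closed subscheme whose ideal is generated by monomials. For the following groups we give the complete answer.

\begin{theorem}[Theorem~\ref{thm:sl2}]\label{thm:A}
Let $G=\SL(2)^n\times\Gm$. A scheme is isomorphic to $\ms$ for some $\Gamma$ if and only if it is isomorphic to a monomial subscheme of $\mathbb A^n$.
\end{theorem}

In particular, every finite simplicial complex is the degeneration poset of the varieties with some weight monoid (Corollary~\ref{cor:complex}). Free monoids already produce all clique complexes of graphs (Proposition~\ref{prop:graph}).

One might expect $\ms$ to be monomial for every group. This fails for $\SL(4)\times\Gm^2$ (Corollary~\ref{cor:notmonomial}), and with several factors $\SL(4)$ the relations between monomials can be arbitrary.

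\begin{theorem}[Theorem~\ref{thm:linear}]\label{thm:B}
Let $w_1,\ldots,w_n$ be vectors that span $\Q^d$. There are an integer $N$ and a monoid $\Gamma$ for $\SL(4)^N\times\Gm^{N+1}$ with the following properties. The minimal homogeneous generators of $\kk[\ms]$ are unique up to scalars. For a suitable choice of the scalars, there are distinct monomials $m_1,\ldots,m_n$ in these generators, all of the same degree $\gamma$, and an isomorphism of vector spaces
\[\kk[\ms]_\gamma\longrightarrow\kk^d\quad\text{with}\quad m_i\longmapsto w_i .\]
\end{theorem}

So, although the varieties with weight monoid $\Gamma$ are finite in number, every rational cross-ratio and every matroid representable over $\Q$ is an invariant of some $\Tad$-scheme $\ms$. Both theorems are in the spirit of the universality results of Mn\"ev \cite{Mnev} and Vakil \cite{Vakil}.

To prove them we show that the vanishing of any finite set of components of the multiplication can be imposed by a change of monoid (Theorem~\ref{thm:cut}). We apply this to free monoids, for which \cite{BVS} provides generators of $\kk[\ms]$. For Theorem~\ref{thm:B} the essential step is to find two spherical varieties with the same free weight monoid and no spherical root in common, on both of which one and the same multiplicity-one component of the multiplication is nonzero (Section~\ref{sec:binomial}). Every monoid that we construct has finite complement in a free monoid.

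\subsection*{Notation}
We fix a Borel subgroup $TU$ of $G$, with maximal torus $T$ and unipotent radical $U$, and write $S$ for the set of simple roots. The simple module of highest weight $\lambda$ is $V(\lambda)$, and $v_\lambda$ is a fixed highest weight vector in it. Monoids of dominant weights are always finitely generated. If $\Gamma$ is free with basis $\lambda_1,\ldots,\lambda_r$, then $E(\Gamma)=\{\lambda_1^\#,\ldots,\lambda_r^\#\}$ is the dual basis of $(\Z\Gamma)^*$. Coroots are often restricted to $\Z\Gamma$ without change of notation.

\section{Structure constants and subschemes of $\ms$}\label{sec:cut}
In this section we recall what we need about $\ms$, and then show that the zero scheme of finitely many components of the multiplication is again a moduli scheme.

\subsection{Basic definitions}
The following can be found in \cite[Theorems~1.12 and~2.7, Propositions~2.10 and~2.11]{AB} and \cite[\S4.3]{Brion}. For a commutative $\kk$-algebra $A$, the $A$-points of $\ms$ are the commutative, associative, $G$-equivariant $A$-algebra structures on $A\otimes V(\Gamma)$ such that $v_\lambda v_\mu=v_{\lambda+\mu}$. We call them \textbf{laws}.

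By a \textbf{triple} we mean an element $\mathsf t=(\lambda,\mu,\nu)$ of $\Gamma^3$ with $\nu\ne\lambda+\mu$. The universal law sends a $U$-invariant vector $s\in V(\lambda)\otimes V(\mu)$ of weight $\nu$ to $c_sv_\nu$ for some $c_s\in\kk[\ms]$. These \textbf{structure constants} $c_s$ form a subspace
\[C(\mathsf t)\subset\kk[\ms]_{\lambda+\mu-\nu}.\]
The component $V(\lambda)\otimes V(\mu)\to A\otimes V(\nu)$ of a law is zero exactly when $C(\mathsf t)$ maps to zero in $A$. The structure constants generate $\kk[\ms]$, which is therefore graded by $\N S$ with degree zero part $\kk$. We write $\fm$ for the ideal generated by the elements of nonzero degree. Homogeneous elements of $\fm$ generate $\kk[\ms]$ as soon as they span $\fm/\fm^2$.

A \textbf{tail} of a closed point of $\ms$ is a difference $\lambda+\mu-\nu$ such that $C(\lambda,\mu,\nu)$ does not vanish at that point. A homogeneous function vanishes at the point unless its degree is a sum of tails.

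\subsection{Free monoids}
Let $\Gamma$ be free. For $\alpha\in S\cap\Z\Gamma$ put
\[a(\alpha)=\bigcup\,\{\delta,\alpha^\vee-\delta\},\]
the union being over all $\delta\in E(\Gamma)$ with $\la\delta,\alpha\ra=1$. We use two results of Bravi and Van Steirteghem. The first is \cite[Theorem~1.3 and Corollary~2.17]{BVS}, specialized to type $\mathsf A$.

\begin{proposition}\label{prop:BVS}
Suppose that all simple factors of $G$ have type $\mathsf A$, that $\Gamma$ is free and that no simple coroot vanishes on $\Gamma$. Then every graded piece of $\fm/\fm^2$ has dimension at most $1$. The piece of degree $\sigma$ is nonzero if and only if $\sigma\in\Z\Gamma$ and one of the following holds.
\begin{enumerate}[(a)]
\item $\sigma\in S$, all $\delta\in E(\Gamma)$ satisfy $\la\delta,\sigma\ra\le1$, and $a(\sigma)$ consists of two elements, both nonnegative on $\Gamma$.
\item $\sigma=\alpha+\beta$ with $\alpha,\beta\in S$, and every $\delta\in E(\Gamma)$ with $\la\delta,\sigma\ra>0$ is a positive multiple of a simple coroot. If $\alpha=\beta$, one also requires $\alpha^\vee$ to be even on $\Gamma$. If $\alpha\perp\beta$, one also requires $\alpha^\vee=\beta^\vee$ on $\Gamma$.
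\end{enumerate}
\end{proposition}

The second is needed only for Proposition~\ref{prop:graph}. It is \cite[Proposition~2.13]{BVS} for a set of simple roots, with the colors identified as in the proof of \cite[Corollary~2.15]{BVS}.

\begin{proposition}\label{prop:adapted}
Let $\Gamma$ be free and let $\Sigma\subset S\cap\Z\Gamma$. Suppose that for each $\alpha\in\Sigma$ exactly one $\delta\in E(\Gamma)$ is positive on $\alpha$, that $\la\delta,\alpha\ra=1$, and that $\alpha^\vee-\delta$ is nonnegative on $\Gamma$. Then $\ms$ has a closed point whose tails span the cone $\Q_{\ge0}\Sigma$ if and only if, for all distinct $\alpha,\beta\in\Sigma$, every element of $a(\alpha)$ that is positive on $\beta$ lies in $a(\beta)$.
\end{proposition}

\subsection{Imposing equations}
The next theorem is proved by deleting finitely many weights from a Rees algebra.

\begin{theorem}\label{thm:cut}
Let $\Gamma$ be a monoid of dominant weights of $G$ that contains no nontrivial character of $G$, and let $\mathsf t_1,\ldots,\mathsf t_s$ be triples. There is a monoid $\widetilde\Gamma$ of dominant weights of $G\times\Gm$ and an isomorphism of graded algebras
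\[\kk[\M_{\widetilde\Gamma}]\simeq\kk[\ms]\big/\bigl(C(\mathsf t_1),\ldots,C(\mathsf t_s)\bigr).\]
Moreover, $\widetilde\Gamma$ has finite complement in a monoid isomorphic to $\Gamma\times\N$.
\end{theorem}

\begin{proof}
Write $\mathsf t_i=(\lambda_i,\mu_i,\nu_i)$ and let $\ell$ be the sum of the positive coroots. It is positive on $S$ and on $\Gamma\setminus\{0\}$, so the sets $\Gamma_{\le e}=\{\xi\in\Gamma:\ell(\xi)\le e\}$ are finite. Choose an integer $K$ larger than $2^{2s+1}$ and than all $\ell(\lambda_i)$ and $\ell(\mu_i)$, and put
\[a_i=K+2^{2i-1},\qquad b_i=K+2^{2i}.\]
These $2s$ integers lie between $K$ and $2K$, and $2K<a_i+b_i<3K$. Let $\widetilde\Gamma\subset\Gamma\times\N$ consist of
\begin{itemize}
\item[-] the element $(0,0)$;
\item[-] the elements $(\lambda_i,a_i)$ and $(\mu_i,b_i)$ for $1\le i\le s$;
\item[-] all $(\xi,e)$ with $e\ge2K$ and $\xi\in\Gamma_{\le e}$, except the elements $(\nu_i,a_i+b_i)$.
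\end{itemize}
We call $e$ the level of $(\xi,e)$. If two nonzero elements of $\widetilde\Gamma$ have levels adding up to $a_i+b_i$, then both levels are less than $2K$. By the uniqueness of binary expansions,
\begin{equation}\label{eq:unique}
\text{the two elements are $(\lambda_i,a_i)$ and $(\mu_i,b_i)$.}
\end{equation}
Since $\nu_i\ne\lambda_i+\mu_i$, it follows that $\widetilde\Gamma$ is a monoid. It has finite complement in $\{(\xi,e):\xi\in\Gamma_{\le e}\}\simeq\Gamma\times\N$, so it is finitely generated by the Artin--Tate lemma.

Let $A$ be a $\kk$-algebra and put $R=A\otimes V(\Gamma)$. We regard $\widetilde R=A\otimes V(\widetilde\Gamma)$ as a submodule of $R[t]$, with $V(\xi,e)=V(\xi)t^e$.

Suppose first that $R$ carries a law. The product of $V(\xi)$ and $V(\xi')$ only involves weights on which $\ell$ is at most $\ell(\xi)+\ell(\xi')$. By \eqref{eq:unique}, $\widetilde R$ is therefore a subalgebra of $R[t]$ if and only if the components $V(\lambda_i)\otimes V(\mu_i)\to A\otimes V(\nu_i)$ are all zero.

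Conversely, suppose that $\widetilde R$ carries a law. For $(\xi,e),(\xi',e')\in\widetilde\Gamma$, $f\in V(\xi)$ and $f'\in V(\xi')$, write
\[(ft^e)(f't^{e'})=m_{e,e'}(f,f')\,t^{e+e'},\qquad m_{e,e'}(f,f')\in R.\]
If $k\ge3K$, then $(0,k)\in\widetilde\Gamma$. Multiplication by $v_0t^k$ is $G$-equivariant and sends $v_\xi t^e$ to $v_\xi t^{e+k}$, so it sends every $ft^e$ to $ft^{e+k}$. Associativity and commutativity give $m_{e+k,e'}=m_{e,e'}=m_{e,e'+k}$. Hence $m_{e,e'}(f,f')$ does not depend on $e$ and $e'$. Every $\xi\in\Gamma$ occurs at all large levels, so we obtain a multiplication on $R$. Computing at large levels shows that it is a law. It is the only law for which $\widetilde R\to R[t]$ is multiplicative.

The two constructions are mutually inverse and functorial in $A$. They identify $\M_{\widetilde\Gamma}$ with the zero scheme of the $C(\mathsf t_i)$. They also match structure constants with structure constants of the same degree, so the gradings agree.
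\end{proof}

\section{The schemes $\ms$ for products of $\SL(2)$}\label{sec:sl2}
In this section we prove the following.

\begin{theorem}\label{thm:sl2}
For $G=\SL(2)^n\times\Gm$, the schemes $\ms$ are, up to isomorphism, exactly the monomial subschemes of $\mathbb A^n$.
\end{theorem}
\begin{proof}
Combine Propositions~\ref{prop:all} and~\ref{prop:only}.
\end{proof}

We write $S=\{\alpha_1,\ldots,\alpha_n\}$ and let $e_i,h_i,f_i$ be the $\mathfrak{sl}(2)$-triple of $\alpha_i$. In this section, $\mu_i$ stands for $\la\alpha_i^\vee,\mu\ra$.

\subsection{Every monomial scheme occurs}

\begin{proposition}\label{prop:all}
Every monomial subscheme of $\mathbb A^n$ is isomorphic to $\ms$ for some monoid $\Gamma$ of dominant weights of $\SL(2)^n\times\Gm$.
\end{proposition}
\begin{proof}
Start with the group $\SL(2)^n$ and the monoid $\Gamma_0=\N S$. Here $E(\Gamma_0)$ consists of the $\frac12\alpha_i^\vee$, so each $a(\alpha_i)$ has one element. By Proposition~\ref{prop:BVS}, $\kk[\M_{\Gamma_0}]$ is generated by elements $x_1,\ldots,x_n$ of degrees $2\alpha_1,\ldots,2\alpha_n$.

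Let $0\ne\lambda=\sum k_i\alpha_i\in\Gamma_0$. We claim that $C(\lambda,\lambda,0)\ne0$. The affine variety $X=\SL(2)^n/T$ has weight monoid $\Gamma_0$. Evaluation at the base point restricts on $V(\lambda)\subset\kk[X]$ to a nonzero $T$-invariant linear form $\varphi$. A nonzero invariant $s\in V(\lambda)\otimes V(\lambda)$ is a nondegenerate bilinear form on $V(\lambda)^*$, and it stays nondegenerate on the zero weight space, which is the line $\kk\varphi$. So the image of $s$ in $\kk[X]$ takes the value $s(\varphi,\varphi)\ne0$ at the base point. This proves the claim.

For degree reasons, $C(\lambda,\lambda,0)$ is spanned by $x_1^{k_1}\cdots x_n^{k_n}$. Thus all monomials in the $x_i$ are nonzero. They have distinct degrees, so $\M_{\Gamma_0}=\mathbb A^n$. Now apply Theorem~\ref{thm:cut}, with one triple $(\lambda,\lambda,0)$ for each generator of the given monomial ideal.
\end{proof}

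\subsection{No other scheme occurs}

\begin{proposition}\label{prop:only}
Let $G$ be the product of $\SL(2)^n$ and a torus, and let $\Gamma$ be any monoid of dominant weights. Then $\fm/\fm^2$ has a homogeneous basis whose degrees have pairwise disjoint supports in $S$. Consequently, $\ms$ is isomorphic to a monomial subscheme of $\mathbb A^n$.
\end{proposition}

\begin{proof}
The second assertion follows from the first: there are at most $n$ generators, and distinct monomials in them have distinct degrees.

{\bf I}. We begin by finding generators of $A=\kk[\ms]$. We may discard the factors $\SL(2)$ whose coroot vanishes on $\Gamma$, and then choose $\lambda\in\Gamma$ with all $\lambda_i>0$. Let $R$ be the universal algebra and let $L$ be obtained from $R$ by inverting all $v_\mu$. Then $L^U=A[\Z\Gamma]$, whose standard basis we denote by $t^\mu$. The elements
\[z_i=\frac{f_i(t^\lambda)}{\lambda_it^\lambda}\]
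satisfy $e_i(z_i)=1$ and $e_j(z_i)=0$ for $j\ne i$. The $e_i$ are commuting locally nilpotent derivations, so $L=A[\Z\Gamma][z_1,\ldots,z_n]$ and $e_i=\partial/\partial z_i$.

Let $f_i^0$ be the $A$-derivation of $L$ with $f_i^0(t^\mu)=\mu_iz_it^\mu$, $f_i^0(z_i)=-z_i^2$ and $f_i^0(z_j)=0$ for $j\ne i$. Its commutators with the $e_j$ are the same as those of $f_i$. Therefore $D_i=f_i-f_i^0$ maps all $t^\mu$ and $z_j$ into $L^U$. Comparing $T$-weights, we find
\begin{equation}\label{eq:D}
D_i(t^\mu)=\delta_i(\mu)\,t^{\mu-\alpha_i},\qquad D_i(z_j)=y_{ij}\,t^{-\alpha_i-\alpha_j},
\end{equation}
where $\delta_i\colon\Z\Gamma\to A$ is additive and $y_{ij}\in A$. Here $\delta_i=0$ if $\alpha_i\notin\Z\Gamma$, and $y_{ij}=0$ if $\alpha_i+\alpha_j\notin\Z\Gamma$. The definition of $z_i$ gives $\delta_i(\lambda)=0$.

Every structure constant can be computed from \eqref{eq:D}, so the $\delta_i(\mu)$ and $y_{ij}$ generate $A$. They are homogeneous of degrees $\alpha_i$ and $\alpha_i+\alpha_j$, respectively. Indeed, $R$ has an algebra grading that puts $A_\gamma\otimes V(\mu)$ in degree $\gamma+\mu$, and the $f_i$ preserve it.

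{\bf II}. Let $i\ne j$. Putting $z_1=\dots=z_n=0$ in $f_if_j(t^\mu)=f_jf_i(t^\mu)$ gives
\[\mu_jy_{ij}\equiv\mu_iy_{ji}\pmod{\fm^2}\qquad\text{for all }\mu\in\Z\Gamma.\]
If $\alpha_i+\alpha_j\in\Z\Gamma$, we can take it for $\mu$ and get $y_{ij}\equiv y_{ji}$. So the piece of $\fm/\fm^2$ of degree $\alpha_i+\alpha_j$ has dimension at most $1$, and if it is nonzero then $\alpha_i^\vee=\alpha_j^\vee$ on $\Z\Gamma$. In that case no other weight of the form $\alpha_k$ or $\alpha_k+\alpha_l$ that involves $\alpha_i$ or $\alpha_j$ belongs to $\Z\Gamma$.

{\bf III}. It remains to show, for fixed $i$, that $y_{ii}$ and the $\delta_i(\mu)$ span a subspace of $\fm/\fm^2$ of dimension at most $1$. We may assume that $2\alpha_i\in\Z\Gamma$. Since $-\alpha_i$ is not dominant, the cone $\Q_{\ge0}\Gamma$ has a facet whose inner normal $\varrho$ is positive on $\alpha_i$. The set $\Phi=\Gamma\cap\ker\varrho$ spans $\ker\varrho$.

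Suppose that $\alpha_i^\vee$ vanishes on $\Phi$. Then $f_i(t^\mu)=0$, and so $\delta_i(\mu)=0$, for all $\mu\in\Phi$. As $\lambda\notin\ker\varrho$ and $\delta_i(\lambda)=0$, we have $\delta_i=0$, and only $y_{ii}$ is left.

Otherwise choose $\mu\in\Phi$ with $\mu_i\ge2$. For $\mu'\in\Phi$, the elements
\[\mu_it^\mu f_i(t^{\mu'})-\mu'_it^{\mu'}f_i(t^\mu)\qquad\text{and}\qquad \mu_it^\mu f_i^2(t^\mu)-(\mu_i-1)f_i(t^\mu)^2\]
come from $R^U$. They are zero, because $\varrho$ is negative on their weights. The second one gives $\mu_i^2y_{ii}\equiv0\pmod{\fm^2}$. The first one gives $\mu_i\delta_i(\mu')=\mu'_i\delta_i(\mu)$, whence $\delta_i=c\,\alpha_i^\vee+x\varrho$ with $c,x\in A$. Finally, $\delta_i(\lambda)=0$ shows that $c\in\kk x$. So all $\delta_i(\mu)$ lie in $\kk x$.
\end{proof}

\subsection{Degeneration posets}
Order the multiplicity-free varieties with weight monoid $\Gamma$ by inclusion of their $\Tad$-orbit closures. By \cite[Theorem~3.4, Propositions~3.7 and~4.7]{ACF2}, this poset is always the set of faces of a finite simplicial complex, the empty face included. Applying Proposition~\ref{prop:all} to Stanley--Reisner ideals gives the converse.

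\begin{corollary}\label{cor:complex}
Every finite simplicial complex is the degeneration poset of the multiplicity-free varieties with some weight monoid.
\end{corollary}

For instance, the ideal $(x_1\cdots x_n)$ gives a weight monoid and $n$ spherical roots such that any $n-1$ of them, but not all $n$, are the spherical roots of a variety with that weight monoid. The next construction is modeled on Luna's example \cite[\S1]{BVS}.

\begin{proposition}\label{prop:graph}
For every simple graph on $\{1,\ldots,n\}$ with edge set $\mathcal E$ there is a \emph{free} monoid $\Gamma$ for $\SL(2)^n$ such that
\[(\ms)_{\mathrm{red}}\simeq\Spec\kk[x_1,\ldots,x_n]/(x_ix_j:ij\in\mathcal E).\]
\end{proposition}
\begin{proof}
Let $k_1,\ldots,k_n$ be the coordinates on $\Z S$ with respect to $S$, and put
\[\delta_i^\pm=k_i\mp\sum_{j>i,\ ij\in\mathcal E}k_j,\qquad\Gamma=\{\mu\in\Z S:\la\delta_i^+,\mu\ra\ge0\text{ for all }i\}.\]
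The $\delta_i^+$ are unitriangular in the $k_i$, so $\Gamma$ is free and $E(\Gamma)=\{\delta_1^+,\ldots,\delta_n^+\}$. By descending induction all $k_i$ are nonnegative on $\Gamma$. Hence $\Gamma$ consists of dominant weights and the $\delta_i^-$ are nonnegative on it. We have $a(\alpha_i)=\{\delta_i^+,\delta_i^-\}$.

By Proposition~\ref{prop:BVS}, $\kk[\ms]$ has generators $x_1,\ldots,x_n$, where $x_i$ has degree $\alpha_i$ if $\delta_i^+\ne\delta_i^-$ and degree $2\alpha_i$ otherwise. So $(\ms)_{\mathrm{red}}$ is a union of coordinate subspaces, and Proposition~\ref{prop:adapted} tells us which ones. Let $i<j$. Then $\delta_j^\pm$ vanish on $\alpha_i$. If $ij\notin\mathcal E$, then $\delta_i^\pm$ also vanish on $\alpha_j$. If $ij\in\mathcal E$, then $\delta_i^-$ takes the value $1$ on both $\alpha_i$ and $\alpha_j$, so it is positive on $\alpha_j$ and does not lie in $a(\alpha_j)$. The subspaces that occur are thus indexed by the sets of vertices that contain no edge.
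\end{proof}

\section{A structure constant that is not a monomial}\label{sec:binomial}
In this section $G=\SL(4)\times\Gm$. We write $\alpha_1,\alpha_2,\alpha_3$ for the simple roots, $\omega_1,\omega_2,\omega_3$ for the fundamental weights and $\varepsilon$ for the identity character of $\Gm$. Let $\Gamma_1$ be the free monoid with basis
\[\lambda_1=\omega_1+\varepsilon,\quad\lambda_2=\omega_1+\omega_2+\omega_3+2\varepsilon,\quad\lambda_3=\omega_3+\varepsilon,\quad\lambda_4=3\omega_1+3\omega_3+4\varepsilon,\]
and put $\theta=\alpha_1+\alpha_2+\alpha_3$. We will prove the following.

\begin{theorem}\label{thm:binomial}
The algebra $\kk[\M_{\Gamma_1}]$ is minimally generated by elements $x_1$, $x_3$, $x_{12}$, $x_{23}$ of degrees $\alpha_1$, $\alpha_3$, $\alpha_1+\alpha_2$, $\alpha_2+\alpha_3$. The monomials
\[m=x_1x_{23}\qquad\text{and}\qquad m'=x_{12}x_3\]
form a basis of $\kk[\M_{\Gamma_1}]_\theta$. After rescaling the generators,
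\[C(\lambda_1,\lambda_4,3\lambda_1+2\lambda_3)=\kk\,(m-m').\]
\end{theorem}

The proof is given in Section~\ref{sec:proof}, after three lemmas.

\subsection{The generators}

\begin{lemma}\label{lem:generators}
For the monoid $\Gamma_1$, the degrees that occur in $\fm/\fm^2$ are $\alpha_1$, $\alpha_3$, $\alpha_1+\alpha_2$ and $\alpha_2+\alpha_3$, each with multiplicity one.
\end{lemma}
\begin{proof}
We apply Proposition~\ref{prop:BVS}. We have
\begin{equation}\label{eq:roots}
\begin{gathered}
\alpha_1=\lambda_4-\lambda_2-2\lambda_3,\qquad\alpha_2=2\lambda_2-\lambda_4,\qquad\alpha_3=\lambda_4-\lambda_2-2\lambda_1,\\
\alpha_1+\alpha_2=\lambda_2-2\lambda_3,\qquad\alpha_2+\alpha_3=\lambda_2-2\lambda_1.
\end{gathered}
\end{equation}
Moreover, $\alpha_2^\vee=\lambda_2^\#$ and $\alpha_i^\vee=\lambda_i^\#+\lambda_2^\#+3\lambda_4^\#$ for $i=1,3$. So $\alpha_1$ and $\alpha_3$ satisfy (a), while $\alpha_1+\alpha_2$ and $\alpha_2+\alpha_3$ satisfy (b). The root $\alpha_2$ is excluded because $\la\lambda_2^\#,\alpha_2\ra=2$. The $2\alpha_i$ are excluded because $\la\alpha_i^\vee,\lambda_2\ra=1$, and $\alpha_1+\alpha_3$ is excluded because $\alpha_1^\vee\ne\alpha_3^\vee$ on $\Gamma_1$.
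\end{proof}

\subsection{Two points of $\M_{\Gamma_1}$}
Let $p=(p_1,\ldots,p_4)$ and $q=(q_1,\ldots,q_4)$ be variables that transform like the standard basis of $\kk^4$, and let $\xi$ and $\eta$ be quadruples of variables that transform like the dual basis. Let $\Gm$ act with weight $\varepsilon$ on $p$ and $\xi$, and with weight $-\varepsilon$ on $q$ and $\eta$. We write $\xi\cdot p=\sum\xi_ip_i$, and so on, and put
\[R=\kk[p,q,\xi]/(\xi\cdot p,\ \xi\cdot q-1),\qquad R'=\kk[p,\xi,\eta]/(\xi\cdot p,\ \eta\cdot p-1).\]

\begin{lemma}\label{lem:points}
The $G$-algebras $R$ and $R'$ are multiplicity-free. In each of them, the simple submodules with highest weight in $\Gamma_1$ span a subalgebra, which defines a closed point $X$, respectively $X'$, of $\M_{\Gamma_1}$. The tails of $X$ lie in $\N\alpha_1+\N(\alpha_2+\alpha_3)$ and those of $X'$ lie in $\N\alpha_3+\N(\alpha_1+\alpha_2)$.
\end{lemma}
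\begin{proof}
The diagram automorphism of $\SL(4)$ preserves $\Gamma_1$ and exchanges $R$ and $R'$, so we only treat $R$. By classical invariant theory (see \cite[\S2.5]{Howe}), the algebra $\kk[p,q,\xi]^U$ is generated by
\[p_1,\quad q_1,\quad D=p_1q_2-p_2q_1,\quad\xi_4,\quad\xi\cdot p,\quad\xi\cdot q.\]
Taking $U$-invariants of $G$-modules is exact, so $R^U$ is spanned by the monomials $p_1^iq_1^rD^j\xi_4^l$. They are nonzero in $R$, since they equal $1$ at $p=(1,0,0,0)$, $q=(1,1,0,1)$, $\xi=(0,0,0,1)$. They have distinct weights, since the weights $\omega_1+\varepsilon$, $\omega_1-\varepsilon$, $\omega_2$, $\omega_3+\varepsilon$ of the four factors are linearly independent. So $R$ is multiplicity-free. The weights $\lambda_1,\lambda_2,\lambda_3,\lambda_4$ belong to
\[p_1,\qquad p_1D\xi_4,\qquad\xi_4,\qquad p_1^2q_1\xi_4^3.\]
It follows that all highest weights of $R$ lie in $\Z\Gamma_1$, and that $\lambda_2^\#$ and $\lambda_4^\#$ are the exponents $j$ and $r$. In particular, these two forms are nonnegative on all highest weights of $R$.

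Write $R_\lambda$ for the simple submodule of highest weight $\lambda$, and suppose that $R_\nu\subset R_\lambda R_\mu$. Let $(i,r,j,l)$ and $(i',r',j',l')$ be the exponents for $\lambda+\mu$ and for $\nu$. The highest weight vector of $R_\nu$ lifts to an element of $\kk[p,q,\xi]^U$ with the same degrees in $p$, $q$ and $\xi$ as $p_1^iq_1^rD^j\xi_4^l$. This lift must involve a monomial $p_1^{i'}q_1^{r'}D^{j'}\xi_4^{l'}(\xi\cdot q)^k$. Therefore
\[i'+j'=i+j,\qquad r'+j'+k=r+j,\qquad l'+k=l,\]
which means that
\[\lambda+\mu-\nu=(r-r')\,\alpha_1+k\,(\alpha_2+\alpha_3).\]
Both coefficients are nonnegative, because $\lambda+\mu-\nu\in\N S$. By \eqref{eq:roots}, $\lambda_1^\#$ and $\lambda_3^\#$ are nonpositive on $\lambda+\mu-\nu$. So if $\lambda,\mu\in\Gamma_1$, then all four forms $\lambda_i^\#$ are nonnegative on $\nu$, that is, $\nu\in\Gamma_1$.
\end{proof}

\begin{lemma}\label{lem:nonzero}
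The space $C(\lambda_1,\lambda_4,3\lambda_1+2\lambda_3)$ is spanned by one function, which vanishes neither at $X$ nor at $X'$.
\end{lemma}
\begin{proof}
By Pieri's rule, $V(3\lambda_1+2\lambda_3)$ occurs exactly once in $V(\lambda_1)\otimes V(\lambda_4)$. In both $R$ and $R'$, the module of highest weight $\lambda_1$ is spanned by the $p_i$, and the highest weight vector of weight $3\lambda_1+2\lambda_3$ is $p_1^3\xi_4^2$. We have to show that this vector lies in $R_{\lambda_1}R_{\lambda_4}$ and in $R'_{\lambda_1}R'_{\lambda_4}$.

Take auxiliary variables $y_1,\ldots,y_4,z_1,\ldots,z_4$, on which $\SL(4)$ acts so that
\[P=\sum p_iy_i,\quad Q=\sum q_iy_i,\quad\Xi=\sum\xi_iz_i,\quad H=\sum\eta_iz_i,\quad J=\sum y_iz_i\]
are invariant. Put $\Delta=\sum\partial_{y_i}\partial_{z_i}$. The forms of bidegree $(3,3)$ in $\kk[y,z]$ that are killed by $\Delta$ make up a simple $\SL(4)$-module. So the coefficients of a nonzero invariant element of $R[y,z]$ or $R'[y,z]$ of bidegree $(3,3)$ that is killed by $\Delta$ span a simple $\SL(4)$-module.

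The defining equations of $R$ and $R'$ give
\[\Delta(P^2Q\,\Xi^3)=3P^2\Xi^2,\qquad\Delta(P^3\Xi^2H)=3P^2\Xi^2,\qquad\Delta(JP^2\Xi^2)=8P^2\Xi^2.\]
Hence $\Delta$ kills
\[F=8P^2Q\,\Xi^3-3JP^2\Xi^2\in R[y,z]\qquad\text{and}\qquad F'=8P^3\Xi^2H-3JP^2\Xi^2\in R'[y,z].\]
The coefficients of $y_1^3z_4^3$ are $8p_1^2q_1\xi_4^3$ and $8p_1^3\xi_4^2\eta_4$. So the coefficients of $F$ span $R_{\lambda_4}$ and those of $F'$ span $R'_{\lambda_4}$. Finally,
\[\sum_ip_i\,\partial_{z_i}F=-3P^3\Xi^2\qquad\text{and}\qquad\sum_ip_i\,\partial_{z_i}F'=5P^3\Xi^2.\]
Taking the coefficient of $y_1^3z_4^2$ finishes the proof.
\end{proof}

\subsection{The binomial}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:binomial}]
The generators are given by Lemma~\ref{lem:generators}, and $m$ and $m'$ are the only monomials of degree $\theta$ in them. Since $\lambda_1+\lambda_4-(3\lambda_1+2\lambda_3)=\theta$, the function of Lemma~\ref{lem:nonzero} is $cm+c'm'$ with $c,c'\in\kk$. By the description of the tails in Lemma~\ref{lem:points}, $x_3$ vanishes at $X$ and $x_1$ vanishes at $X'$. So $m'(X)=m(X')=0$, while $c\,m(X)\ne0$ and $c'm'(X')\ne0$. Therefore $m$ and $m'$ are linearly independent and $cc'\ne0$. Replace $x_1$ by $cx_1$ and $x_3$ by $-c'x_3$.
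\end{proof}

\begin{corollary}\label{cor:notmonomial}
There is a monoid $\Gamma$ for $\SL(4)\times\Gm^2$ such that $\ms$ is not isomorphic, even non-equivariantly, to a monomial subscheme of an affine space.
\end{corollary}
\begin{proof}
By Theorems~\ref{thm:cut} and~\ref{thm:binomial}, there is a monoid $\Gamma$ with $\kk[\ms]=\kk[\M_{\Gamma_1}]/(m-m')$. The algebra $B=\kk[\ms]/\fm^3$ has embedding dimension $4$, and $m=m'\ne0$ in $B$.

Every local ring of a monomial scheme at a closed point is also the local ring of a monomial scheme at the origin. So if $\ms$ were monomial, $B$ would be a monomial algebra, and $\Aut(B)$ would contain a torus of dimension $4$. Tori in $\Aut(B)$ act faithfully on $\fm/\fm^2$, so this torus would be maximal. By the conjugacy of maximal tori, the image of $\Tad$ would lie in a torus $T'\subset\Aut(B)$ of dimension $4$. Each of the four generators spans a full $\Tad$-weight space of $B$. They would therefore be eigenvectors of $T'$, with linearly independent weights. This contradicts $x_1x_{23}=x_{12}x_3\ne0$.
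\end{proof}

\section{Arbitrary linear equations}\label{sec:linear}
In this section we deduce Theorem~\ref{thm:B}, in the following form.

\begin{theorem}\label{thm:linear}
Let $w_1,\ldots,w_n$ span $\Q^d$. There are an integer $N\ge n$ and a monoid $\Gamma$ for $\SL(4)^N\times\Gm^{N+1}$ such that:
\begin{enumerate}[(a)]
\item $\kk[\ms]$ is minimally generated by $4N$ elements, each of which spans a graded piece;
\item there are distinct monomials $m_1,\ldots,m_n$ in these generators, of one degree $\gamma$, and an isomorphism $\kk[\ms]_\gamma\to\kk^d$ that sends $m_i$ to $w_i$.
\end{enumerate}
\end{theorem}

We need two lemmas. The first is a linear version of the reduction to elementary equations that is usual in universality theorems.

\begin{lemma}\label{lem:zeroone}
The list $w_1,\ldots,w_n$ can be extended to a list $w_1,\ldots,w_N$ in $\Q^d$, with $N\ge2$, whose linear relations are spanned by relations of the form $\sum_{i\in I}w_i=0$.
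\end{lemma}
\begin{proof}
Append the vectors $-w_i$, and record the relations $w_i+(-w_i)=0$. Choose a basis of the relations among $w_1,\ldots,w_n$ with integer coefficients. For each relation $\sum c_iw_i=0$ in this basis and each $i$, append $|c_i|$ new copies of $\operatorname{sign}(c_i)w_i$. Record that each new copy adds up to zero with the earlier vector $-\operatorname{sign}(c_i)w_i$, and that all the new copies for this relation add up to zero. The recorded relations express each appended vector in terms of $w_1,\ldots,w_n$ and imply all relations among the latter. So they span all relations.
\end{proof}

Now consider the free monoid $\Gamma_1^N$ for the group $(\SL(4)\times\Gm)^N$.

\begin{lemma}\label{lem:product}
The tensor product of laws defines an isomorphism $(\M_{\Gamma_1})^N\to\M_{\Gamma_1^N}$. Under it, the triple $\mathsf t$ with components $\mathsf t_1,\ldots,\mathsf t_N$ satisfies $C(\mathsf t)=C(\mathsf t_1)\otimes\cdots\otimes C(\mathsf t_N)$.
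\end{lemma}
\begin{proof}
Taking invariants under all factors of the group but one defines a morphism $\pi\colon\M_{\Gamma_1^N}\to(\M_{\Gamma_1})^N$, of which the tensor product is a section. So $\pi^*$ is injective, and so is the map that it induces on $\fm/\fm^2$. Coroots of different factors are different on $\Gamma_1^N$. By Proposition~\ref{prop:BVS} and Lemma~\ref{lem:generators}, the space $\fm/\fm^2$ therefore has dimension $4N$ on both sides. Hence $\pi^*$ is surjective. The last assertion holds because the space of $U$-invariant vectors that defines $C(\mathsf t)$ is the tensor product of those that define the $C(\mathsf t_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Extend the list as in Lemma~\ref{lem:zeroone}, and let $\mathcal I$ be the collection of all $I\subset\{1,\ldots,N\}$ with $\sum_{i\in I}w_i=0$. It includes the empty set. Put $A=\kk[\M_{\Gamma_1}]^{\otimes N}$ and $\gamma=(\theta,\ldots,\theta)$. By Theorem~\ref{thm:binomial}, $A_\gamma$ has a basis of monomials $m_I$, indexed by the subsets $I$ of $\{1,\ldots,N\}$. The $i$th tensor factor of $m_I$ is $m'$ if $i\in I$, and $m$ otherwise.

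Each of the lines $\kk x_1$, $\kk x_3$ and $\kk(m-m')$ has the form $C(\mathsf t)$ for a triple of $\Gamma_1$. For the third line this is Theorem~\ref{thm:binomial}. For the first two it holds because the structure constants generate $\kk[\M_{\Gamma_1}]$, and $\alpha_1$ and $\alpha_3$ are indecomposable in $\N S$.

For disjoint sets $I,J\subset\{1,\ldots,N\}$, let $g_{I,J}\in A$ be the tensor whose $i$th factor is $x_3$ for $i\in I$, is $m-m'$ for $i\in J$, and is $x_1$ otherwise. By Lemma~\ref{lem:product}, $\kk g_{I,J}=C(\mathsf t)$ for a triple of $\Gamma_1^N$. The only monomial of degree $\theta-\alpha_1$ is $x_{23}$, and the only one of degree $\theta-\alpha_3$ is $x_{12}$. Therefore the ideal $Ag_{I,J}$ meets $A_\gamma$ in the line spanned by
\begin{equation}\label{eq:cube}
\sum_{K\subset J}(-1)^{|K|}\,m_{I\cup K}.
\end{equation}

Let $\mathfrak a$ be the ideal generated by all $g_{I,J}$ with $|J|=2$ and all $g_{I,\emptyset}$ with $I\in\mathcal I$. By Theorem~\ref{thm:cut}, there is a monoid $\Gamma$ for $\SL(4)^N\times\Gm^{N+1}$ with $\kk[\ms]=A/\mathfrak a$. Since $N\ge2$, we have $\mathfrak a\subset\fm^2$. Each of the $4N$ generators of $A$ is the only monomial of its degree, so (a) holds.

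By \eqref{eq:cube}, the space $(A/\mathfrak a)_\gamma$ is presented by the generators $m_I$ and the relations
\[m_{I\cup\{i,j\}}=m_{I\cup\{i\}}+m_{I\cup\{j\}}-m_I\quad(i\ne j,\ i,j\notin I),\qquad m_I=0\quad(I\in\mathcal I).\]
The relations of the first kind, together with $m_\emptyset=0$, are equivalent to $m_I=\sum_{i\in I}m_{\{i\}}$ for all $I$. The others then say that $\sum_{i\in I}m_{\{i\}}=0$ for $I\in\mathcal I$. By Lemma~\ref{lem:zeroone}, the assignment $m_{\{i\}}\mapsto w_i$ is an isomorphism onto $\kk^d$. This proves (b), with $m_i=m_{\{i\}}$.
\end{proof}

\begin{remark}
By (a), a $\Tad$-equivariant isomorphism between two of the schemes constructed above can only rescale the generators. So the configuration of the lines $\kk m_i$ in $\kk[\ms]_\gamma$ is an invariant of the $\Tad$-scheme $\ms$.

We have not characterized the schemes $\ms$ for groups with a simple factor of rank at least $2$. Theorem~\ref{thm:linear} shows that a characterization valid for all groups has to allow for all rational linear systems. On the other hand, $\ms$ cannot satisfy Murphy's law in the literal sense of \cite{Vakil}: it has finitely many $\Tad$-orbits, so the normalizations of its irreducible components are toric varieties.
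\end{remark}

\end{document}
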